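\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ub}{\bm{u}}
\newcommand{\Ub}{\bm{U}}
\newcommand{\Vb}{\bm{V}}
\newcommand{\Xb}{\bm{X}}
\newcommand{\Yb}{\bm{Y}}
\newcommand{\fb}{\bm{f}}
\newcommand{\bb}{\bm{b}}
\newcommand{\sib}{\bm{\sigma}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\tL}{\mathrm{L}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Lamb mode decomposition in elastic waveguides\\ from one elementary estimate}
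\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonnetier, Niclas and Seppecher on the source problem in a 2D elastic waveguide: at a non critical frequency, there is a unique outgoing solution, it is controlled by the sources, and it is the sum of an explicit series of Lamb modes. On a section of the waveguide, we rewrite the elasticity system as two scalar first order equations coupled by a reflection. Integrating each of them once gives an estimate from which existence, uniqueness and the absolute convergence of the series all follow. The proof needs neither the expressions of the Lamb modes, nor the Rayleigh--Lamb equations, nor a completeness theorem.
\end{abstract}

\section{Introduction}

This note concerns the time-harmonic wavefield generated in an elastic strip by internal and boundary sources. Such a field is usually computed as a series of Lamb modes. These modes are not orthogonal, so one has to prove both that the series converges and that it represents the field.

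Several tools are available for this purpose. The $\Xb/\Yb$ formulation of \cite{pagneux} and the bi-orthogonality relation of \cite{fraser} identify the coefficients of the series. Completeness of the modes and of their associated functions was studied in \cite{kirrmann} and proved in \cite{akian1}, by means of elliptic estimates with a parameter and a theorem of Locker on non self-adjoint operators. Well-posedness under other forms of the radiation condition is treated in \cite{baronian,akian2}.

The result we are interested in is Theorem~2 of Bonnetier, Niclas and Seppecher \cite{bns}, which gives well-posedness together with the modal decomposition, and on which their Born approximation rests. Its proof relies on the completeness result above, on a computation of generalized eigenfunctions, on the asymptotics of the Rayleigh--Lamb roots from \cite{merkulov}, and on asymptotic expansions of the modes and of their normalizing constants.

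Our goal is to replace all these ingredients by one estimate, Proposition~\ref{p:key}. If $(u,v)$ is a symmetric or antisymmetric displacement, the single function $w=v-iu$ determines it. On a section, $w$ solves a pair of first order equations, which can be integrated in opposite directions with kernels of modulus at most $1$. This bounds the resolvent of the sectional problem and locates its poles. Cauchy's theorem then gives the modal series, with the absolute convergence obtained in \cite{bns}. The only result on partial differential equations that we quote is local elliptic regularity, which is also used in \cite{bns}.

The frame of the argument is classical. Eigenfunction expansions by contour integration go back to Cauchy and Birkhoff \cite{birkhoff}. The closest works in this direction are that of Gregory \cite{gregory}, who expands the Green function of the static strip in Papkovich--Fadle functions, and that of Kossovich, Yurko and Kirillova \cite{kyk}, who construct a Green function and prove expansion theorems for the oscillating strip. Computing modal amplitudes by reciprocity is standard \cite{achenbach}, and so is the Fourier transform along a shifted line \cite{kondratiev,akian2}. Complex combinations of displacements are familiar from plane elastostatics \cite{musk}. What we have not found elsewhere is the scalar system with reflection and the direct estimate that it allows.

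Section 2 recalls the Lamb modes and the equation satisfied by the modal coefficients. Section 3 contains the estimate and the expansion of the resolvent. In section 4, we state and prove the theorem. The three dimensional and inverse problems of \cite{bns} are not considered here.

\section{Lamb modes in a regular 2D waveguide}

\subsection{Modes and critical frequencies}

Let $\Omega=\R\times(-h,h)$ and $\Omega_r=(-r,r)\times(-h,h)$. We write $\tH^j_\loc(\Omega)$ for the fields that belong to $\tH^j(\Omega_r)$ for all $r$. The frequency $\omega$ is real, and the Lam\'e coefficients satisfy $\mu>0$ and $\lambda+\mu>0$. The stress tensor of a displacement $\ub=(u,v)$ is
\[
\sib(\ub)=\begin{pmatrix}s&t\\ t&\varrho\end{pmatrix},\quad
s=(\lambda+2\mu)\partial_xu+\lambda\partial_zv,\quad
t=\mu(\partial_zu+\partial_xv),\quad
\varrho=\lambda\partial_xu+(\lambda+2\mu)\partial_zv,
\]
and the source problem reads
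\begin{equation}\label{e:P}
\nabla\cdot\sib(\ub)+\omega^2\ub=-\fb\quad\text{in }\Omega,\qquad
\sib(\ub)\cdot\nu=\bb^\pm\quad\text{on }z=\pm h.
\end{equation}
A field is \emph{symmetric} if its first component is even in $z$ and its second is odd, and \emph{antisymmetric} in the opposite case. The same terms apply to $\bb^\pm$, seen as a function of $z=\pm h$. Problem \eqref{e:P} splits into a symmetric and an antisymmetric problem. Following \cite{pagneux}, we put
\[
\Xb=(u,t),\qquad \Yb=(-s,v),\qquad
\langle\bm\xi,\bm\xi'\rangle=\int_{-h}^h(\xi_1\xi_1'+\xi_2\xi_2')\,\dd z,
\]
with no complex conjugation.

\begin{defi}\label{d:crit}
A Lamb mode of wavenumber $k\in\C$ is a nonzero symmetric or antisymmetric $\Ub\in\tH^2(-h,h)^2$ such that $e^{ikx}\Ub(z)$ solves \eqref{e:P} without sources. We attach to it the values $\Xb,\Yb$ of this field at $x=0$, and the number $J=\langle\Xb,\Yb\rangle$. The frequency $\omega$ is critical if $J=0$ for some Lamb mode.
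\end{defi}

This is the form given to the critical set in \cite[Corollary 1]{bns}. The formulas of the theorem divide by $J$, so they have no meaning at such a frequency. See also Remark~\ref{r:simple}.

From now on $\omega$ is not critical. Then $0$ is not a wavenumber: for $k=0$ the equations for $u$ and $v$ decouple, and a mode $(u,0)$ or $(0,v)$ has $\Yb=0$ or $\Xb=0$. Moreover, a mode is determined up to a factor by its wavenumber and its parity, because a quadratic form on a complex space of dimension at least $2$ has a nontrivial zero. We will see in section~\ref{s:res} that the wavenumbers form a discrete set.

The reflection $x\mapsto-x$ arranges the modes in pairs, with wavenumbers $\pm k$. The right-going modes $\Ub_n=(u_n,v_n)$, $n>0$, are those with $\Imag k_n>0$, or with $k_n$ real and positive group velocity. We only use that one mode is chosen in each pair and that $\Imag k_n\ge0$. The other mode of the pair receives the index $-n$:
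\begin{equation}\label{e:mirror}
k_{-n}=-k_n,\qquad \Ub_{-n}=(-u_n,v_n),\qquad \Xb_{-n}=-\Xb_n,\qquad \Yb_{-n}=\Yb_n,\qquad J_{-n}=-J_n.
\end{equation}
Throughout, $n$ denotes a positive index and $m$ an index of either sign.

\subsection{Modal coefficients}

To a field $\ub\in\tH^2_\loc(\Omega)$ and to sources $\ell=(\fb,\bb^+,\bb^-)$, we associate the functions of $x$
\begin{equation}\label{e:cm}
c_m[\ub]=\frac{\langle\Xb,\Yb_m\rangle+\langle\Yb,\Xb_m\rangle}{2J_m},\qquad
S_m(\ell)=\frac{F_1^m-F_2^m}{2},
\end{equation}
where
\begin{equation}\label{e:F}
\begin{aligned}
F_1^m&=\frac1{J_m}\Big(\int_{-h}^hf_1u_m\,\dd z+b_1^+u_m(h)+b_1^-u_m(-h)\Big),\\
F_2^m&=\frac1{J_m}\Big(\int_{-h}^hf_2v_m\,\dd z+b_2^+v_m(h)+b_2^-v_m(-h)\Big).
\end{aligned}
\end{equation}
They vanish when $\ub$ and $\ell$ have the parity opposite to that of $\Ub_m$. The next statement is the reciprocity identity.

\begin{prop}\label{p:rec}
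If $\ub\in\tH^2_\loc(\Omega)$ solves \eqref{e:P}, then $c_m=c_m[\ub]$ satisfies
\begin{equation}\label{e:ode}
c_m'-ik_mc_m=S_m(\ell).
\end{equation}
Furthermore, $c_m[e^{ik_jx}\Ub_j]=\delta_{jm}e^{ik_jx}$ for all indices $j,m$.
\end{prop}

\begin{proof}
The field $\ub^*=e^{-ik_mx}\Ub_{-m}$ solves \eqref{e:P} without sources, so the vector $\sib(\ub)\ub^*-\sib(\ub^*)\ub$ has divergence $-\fb\cdot\ub^*$ and normal component $\bb^\pm\cdot\ub^*$ on $z=\pm h$. Its first component is $e^{-ik_mx}(-su_m+tv_m-us_m+vt_m)$. Integration in $z$ gives
\[
\big(2J_me^{-ik_mx}c_m\big)'=J_me^{-ik_mx}(F_1^m-F_2^m),
\]
which is \eqref{e:ode}. For $\ub=e^{ik_jx}\Ub_j$, the function $c_m$ is a multiple of $e^{ik_jx}$, and \eqref{e:ode} forces it to vanish if $k_j\ne k_m$. If $k_j=k_m$ and $j\ne m$, the parities differ. The case $j=m$ is the definition of $J_m$.
\end{proof}

\section{Source problem on a section}

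In this section $h=1$, and all fields, sources and modes have one fixed parity. We set $\eta=1$ in the symmetric case and $\eta=-1$ in the antisymmetric case. Constants depend only on $\lambda,\mu,\omega$, unless indicated otherwise.

Let $k\in\C$, and let $\ell=(\fb,\bb^+,\bb^-)$ be independent of $x$, with
\[
\Vert\ell\Vert:=\Vert\fb\Vert_{\tH^1(-1,1)}+|\bb^+|+|\bb^-|<\infty .
\]
The \emph{sectional problem} consists in finding $\Ub=(u,v)\in\tH^2(-1,1)^2$ such that $e^{ikx}\Ub$ solves \eqref{e:P} with sources $e^{ikx}\ell$. We write $\kappa=\Real k$.

\subsection{Reduction to a scalar system}

Consider the divergence $\alpha=iku+v'$, the curl $\beta=u'-ikv$, and the functions
\[
w=v-iu,\qquad g=(\lambda+2\mu)\alpha-i\mu\beta.
\]
Since $u$ and $v$ have opposite parities, they are recovered from the even and odd parts of $w$, and $w$ has the same $\tL^2$ and $\tH^1$ norms as $\Ub$. We also define
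\[
Tg(z)=\theta_0\,g(z)-\eta\theta\,g(-z),\qquad
\theta_0=\frac12\Big(\frac1\mu+\frac1{\lambda+2\mu}\Big),\qquad
\theta=\frac12\Big(\frac1\mu-\frac1{\lambda+2\mu}\Big).
\]
Note that $\theta>0$ and $1-\mu\theta_0=\mu\theta$.

\begin{prop}\label{p:red}
With $\varphi=f_2-if_1$ and $\psi^\pm=\pm(b_2^\pm-ib_1^\pm)$, the sectional problem is equivalent to
\begin{gather}
w'-kw=Tg,\qquad g'+kg=-\omega^2w-\varphi\qquad\text{in }(-1,1),\label{e:sys}\\
(g+2\mu kw)(\pm1)=\psi^\pm.\label{e:bc}
\end{gather}
\end{prop}

\begin{proof}
The operator $T$ divides functions with the parity of $\alpha$ by $\lambda+2\mu$, and functions with the parity of $\beta$ by $\mu$. As $w'-kw=\alpha-i\beta$, the first equation is just the definition of $g$. Next, omitting the factor $e^{ikx}$,
\[
\nabla\cdot\sib=\big((\lambda+2\mu)ik\alpha+\mu\beta',\ (\lambda+2\mu)\alpha'-\mu ik\beta\big),\qquad
(t,\varrho)=\big(\mu\beta+2\mu ikv,\ (\lambda+2\mu)\alpha-2\mu iku\big).
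\]
Taking the second component minus $i$ times the first turns these two vectors into $g'+kg$ and $g+2\mu kw$. This operation loses no information, because the two components have opposite parities.
\end{proof}

We will use the following consequence of the theory of linear ODEs. The interior equations for $\Ub$ form a second order system whose coefficients are polynomial in $k$, and parity fixes two of the four Cauchy data at $z=0$. Hence the solutions of \eqref{e:sys} depend on two free parameters and are entire in $k$. Imposing two boundary conditions leads to a $2\times2$ linear system with entire coefficients. By Cramer's rule, the solution is meromorphic in $k$ unless the determinant vanishes identically, and it exists and is holomorphic wherever the homogeneous problem has only the zero solution.

The following estimate is the core of the proof. It involves the function
\[
E(k)=1+4\eta k\,e^{-2k}\quad\text{if }\kappa\ge0,\qquad E(k)=E(-k)\quad\text{if }\kappa<0.
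\]

\begin{prop}\label{p:key}
There exist $K,C>0$ with the following property. Let $\kappa\ge0$ and $|k|\ge K$, and let $(w,g)$ solve \eqref{e:sys} together with the condition \eqref{e:bc} at $z=1$. Set $\gamma=g(-1)$ and $N=|\gamma|+\Vert\varphi\Vert_{\tH^1}+|\psi^+|$. Then
\begin{gather}
|g(z)|\le CN,\qquad |w(z)|\le CN\Big((1-z)e^{-\kappa(1-z)}+\frac1{|k|}\Big),\label{e:key1}\\
\big|(g+2\mu kw)(-1)-\mu\theta\gamma E(k)\big|\le\frac{CN}{1+\kappa}.\label{e:key2}
\end{gather}
\end{prop}

\begin{proof}
Let $M=\Vert w\Vert_\infty+\Vert g\Vert_\infty+\Vert\varphi\Vert_{\tH^1}+|\psi^+|$. By \eqref{e:sys}, the function $p=g+\frac{\omega^2}{2k}w+\frac1k\varphi$ satisfies
\[
p'+kp=\frac{\omega^2}{2k}\,Tg+\frac1k\,\varphi'.
\]
The right-hand side is $\cO(M/|k|)$ in $\tL^1$, and $p-g$ is $\cO(M/|k|)$ uniformly. Integrating from $z=-1$, and using $\kappa\ge0$, we get
\begin{equation}\label{e:g}
g(z)=\gamma e^{-k(1+z)}+\cO(M/|k|).
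\end{equation}
We now integrate the first equation of \eqref{e:sys} from $z=1$:
\[
w(z)=w(1)e^{-k(1-z)}-\int_z^1e^{-k(y-z)}\,Tg(y)\,\dd y .
\]
The boundary condition gives $w(1)=\cO(M/|k|)$, and \eqref{e:g} gives
\[
Tg(y)=\theta_0\gamma e^{-k(1+y)}-\eta\theta\gamma e^{-k(1-y)}+\cO(M/|k|).
\]
The integrals of these two exponentials against the kernel are $(e^{-k(1+z)}-e^{-k(3-z)})/2k$ and $(1-z)e^{-k(1-z)}$, and the kernel has $\tL^1$ norm at most $3/(1+\kappa)$. Therefore
\begin{equation}\label{e:w}
w(z)=\eta\theta\gamma(1-z)e^{-k(1-z)}-\frac{\theta_0\gamma}{2k}\,e^{-k(1+z)}
+\cO\Big(\frac M{|k|}\Big(e^{-\kappa(1-z)}+\frac1{1+\kappa}\Big)\Big).
\end{equation}
From \eqref{e:g} and \eqref{e:w} we see that $M\le CN+CM/|k|$. Thus $M\le2CN$ for large $|k|$, and \eqref{e:key1} follows. Finally, \eqref{e:w} at $z=-1$ yields
\[
(g+2\mu kw)(-1)=\gamma\big(1-\mu\theta_0+4\eta\mu\theta ke^{-2k}\big)+\cO\Big(\frac N{1+\kappa}\Big),
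\]
which is \eqref{e:key2} since $1-\mu\theta_0=\mu\theta$.
\end{proof}

\subsection{Expansion of the resolvent}\label{s:res}

When $k$ is not a wavenumber, the sectional problem has a unique solution, denoted by $\cR(k)\ell$.

\begin{prop}\label{p:bound}
For each $\delta>0$ there exist $K_\delta,C_\delta$ such that, if $|k|\ge K_\delta$ and $|E(k)|\ge\delta$, then $k$ is not a wavenumber and $\Ub=\cR(k)\ell$ satisfies
\begin{equation}\label{e:bound}
\Vert\Ub\Vert_{\tL^2}\le C_\delta\Big(\frac1{(1+|\kappa|)^{3/2}}+\frac1{|k|}\Big)\Vert\ell\Vert,\qquad
\Vert\Ub'\Vert_{\tL^2}\le|k|\,\Vert\Ub\Vert_{\tL^2}+C_\delta\Vert\ell\Vert.
\end{equation}
\end{prop}

\begin{proof}
By the reflection $x\mapsto-x$ we may assume $\kappa\ge0$. For any solution of \eqref{e:sys}--\eqref{e:bc}, estimate \eqref{e:key2} gives
\[
\mu\theta|\gamma|\,|E(k)|\le C\Vert\ell\Vert+\frac{C|\gamma|}{1+\kappa}.
\]
The product $(1+\kappa)|E(k)|$ is at least $\delta(1+\kappa)$ and at least $4|k|e^{-2\kappa}-1$, so it tends to infinity with $|k|$. The last term can thus be absorbed, and $N\le C_\delta\Vert\ell\Vert$. Now \eqref{e:bound} follows from \eqref{e:key1}, from $\int_0^2y^2e^{-2\kappa y}\dd y\le C(1+\kappa)^{-3}$ and from $w'=kw+Tg$. Taking $\ell=0$ shows that $k$ is not a wavenumber.
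\end{proof}

In particular, the determinant of the sectional problem is not identically zero. The wavenumbers are its zeros, so they are isolated, and $\cR(k)\ell$ is meromorphic on $\C$ with values in $\tH^2(-1,1)^2$.

\begin{prop}\label{p:exp}
Outside a finite set of indices, we have $|\Imag k_m|\ge|k_m|/2$ and
\begin{equation}\label{e:sum}
\Vert S_m(\ell)\Ub_m\Vert_{\tL^2}\le\frac{C\Vert\ell\Vert}{(\ln|k_m|)^{3/2}},\qquad
\sum_m\frac1{|k_m|(\ln|k_m|)^{3/2}}<\infty,
\end{equation}
the sum being taken over the remaining indices. If $k$ is not a wavenumber, then
\begin{equation}\label{e:ML}
\cR(k)\ell=\sum_m\frac{S_m(\ell)}{i(k-k_m)}\,\Ub_m ,
\end{equation}
where the series converges absolutely in $\tL^2(-1,1)^2$.
\end{prop}

\begin{proof}
\textit{Step 1.} We compute the residues. Near $k_m$, write $\cR(k)\ell=(k-k_m)^{-q}\Vb(k)$ with $\Vb$ holomorphic and $q\ge1$ as small as possible. Since $\Vb(k)$ solves the sectional problem with data $(k-k_m)^q\ell$, we have $\Vb(k_m)=A\Ub_m$ for some $A\in\C$. Applying \eqref{e:ode} to $e^{ikx}\Vb(k)$ and dividing by $k-k_m$, we find
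\begin{equation}\label{e:res}
i\,c_m[e^{ikx}\Vb(k)](0)=(k-k_m)^{q-1}S_m(\ell).
\end{equation}
The left-hand side tends to $iA$ as $k\to k_m$. If $q\ge2$, then $A=0$ and $q$ is not minimal. Hence $q=1$, and the residue is $-iS_m(\ell)\Ub_m$.

\smallskip
\textit{Step 2.} We locate the large wavenumbers. By symmetry, we only consider those with $\kappa_m=\Real k_m\ge0$. Proposition~\ref{p:bound} holds for every $\delta$, so $E(k_m)\to0$ as $|k_m|\to\infty$. This implies
\begin{equation}\label{e:loc}
\kappa_m=\tfrac12\ln(4|k_m|)+o(1),\qquad
E(k_m+\zeta)=1+\big(E(k_m)-1\big)\Big(1+\frac\zeta{k_m}\Big)e^{-2\zeta}\longrightarrow1-e^{-2\zeta},
\end{equation}
uniformly for $|\zeta|\le1$. In particular $|\Imag k_m|=|k_m|+o(1)$.

For $\kappa\ge0$ and $|k|\ge K$, consider \eqref{e:sys} with $\varphi=0$ and the two conditions $g(-1)=1$ and $(g+2\mu kw)(1)=0$. By \eqref{e:key1}, the corresponding homogeneous problem has only the zero solution. There is thus a unique solution, holomorphic in $k$, and the wavenumbers in this region are the zeros of
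\[
\Phi(k):=\frac{(g+2\mu kw)(-1)}{\mu\theta}=E(k)+\cO\Big(\frac1{1+\kappa}\Big).
\]
By \eqref{e:loc}, $\Phi(k_m+\zeta)$ converges uniformly to $1-e^{-2\zeta}$, whose only zero in the closed unit disc is a simple zero at $0$. By Rouch\'e's theorem, a large $k_m$ is the only wavenumber in the disc $|k-k_m|\le1$.

On the boundary of this disc, $|E|$ is bounded below by \eqref{e:loc}. Cauchy's formula for the residue and \eqref{e:bound} then give the first part of \eqref{e:sum}. By \eqref{e:loc} again, the wavenumbers with $j\le|k_m|<j+1$ lie within a bounded distance of the two points $\frac12\ln(4j)\pm ij$. As they are at distance at least $1$ from one another, their number is bounded independently of $j$. This gives the second part of \eqref{e:sum}, and the absolute convergence in \eqref{e:ML}.

\smallskip
\textit{Step 3.} We identify the sum. Let $\tau=\pi j+\eta\pi/4$, with $j$ a large integer, and let $Q$ be the square with vertices $\pm\tau\pm i\tau$. For $\zeta=\xi\pm i\tau$ with $\xi\ge0$,
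\[
|E(\zeta)|\ge e^{-2\xi}\,\big|\Imag(e^{2\zeta}+4\eta\zeta)\big|=e^{-2\xi}(e^{2\xi}+4\tau)\ge1 .
\]
On the vertical sides, $E$ tends to $1$ as $j\to\infty$. So \eqref{e:bound} holds on $\partial Q$ with $\delta=1/2$. Since $(1+|\xi|)^{-3/2}$ is integrable on $\R$, it follows that $\int_{\partial Q}\Vert\cR(\zeta)\ell\Vert_{\tL^2}|\dd\zeta|\le C\Vert\ell\Vert$. For fixed $k$, the residue theorem gives
\[
\cR(k)\ell-\sum_{k_m\in Q}\frac{S_m(\ell)}{i(k-k_m)}\,\Ub_m
=\frac1{2\pi i}\int_{\partial Q}\frac{\cR(\zeta)\ell}{\zeta-k}\,\dd\zeta=\cO(1/\tau),
\]
and we let $j\to\infty$.
\end{proof}

\begin{rem}\label{r:simple}
Critical frequencies are often described through multiple roots of the dispersion relation. If the determinant of the sectional problem has a simple zero at $k_m$, then $J_m\ne0$. Indeed, the mode is then unique up to a factor and $q=1$. Identity \eqref{e:res}, multiplied by $J_m$, does not require $J_m\neq0$. It shows that $2iAJ_m=\int(f_1u_m-f_2v_m)\,\dd z$ when $\bb^\pm=0$, and $\fb$ can be chosen to make this integral nonzero.
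\end{rem}

\section{Solution of the forward source problem}

We return to an arbitrary $h>0$, and we use the radiation condition of \cite{bns}.

\begin{defi}
A field $\ub\in\tH^2_\loc(\Omega)$ is outgoing if, for every $n>0$, both functions $\xi=\langle\Xb,\Yb_n\rangle$ and $\xi=\langle\Yb,\Xb_n\rangle$ satisfy
\[
\frac x{|x|}\,\xi'(x)-ik_n\xi(x)\longrightarrow0\qquad\text{as }|x|\to\infty .
\]
\end{defi}

Sources given on $\Omega_r$ or $(-r,r)$ are extended by zero, and $\widetilde\tH^{3/2}(-r,r)$ is the space of functions of $\tH^{3/2}(\R)$ supported in $[-r,r]$.

We recall the local regularity theorem for the traction problem \cite[Theorems 4.16 and 4.18]{mclean}, whose coercivity hypothesis is Korn's inequality. Let $L>0$ and $j\in\{0,1\}$. If $\ub\in\tH^1_\loc(\Omega)$ is a weak solution of \eqref{e:P} with $\fb\in\tH^j(\Omega)$ and $\bb^\pm\in\tH^{j+1/2}(\R)$, then $\ub\in\tH^{j+2}(\Omega_L)$ and
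\begin{equation}\label{e:reg}
\Vert\ub\Vert_{\tH^{j+2}(\Omega_L)}\le C_L\Big(\Vert\ub\Vert_{\tH^1(\Omega_{L+1})}+\Vert\fb\Vert_{\tH^j(\Omega)}+\sum_\pm\Vert\bb^\pm\Vert_{\tH^{j+1/2}(\R)}\Big).
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{bns}}]\label{t:main}
Assume that $\omega$ is not critical. Let $r>0$, $\fb\in\tH^1(\Omega_r)$ and $\bb^\pm\in\widetilde\tH^{3/2}(-r,r)$. Then \eqref{e:P} has exactly one outgoing solution $\ub\in\tH^2_\loc(\Omega)$. It is given by
\begin{equation}\label{e:series}
u(x,z)=\sum_{n>0}a_n(x)u_n(z),\qquad v(x,z)=\sum_{n>0}b_n(x)v_n(z),
\end{equation}
where the series converge absolutely in $\tL^2(\Omega_L)$ for every $L$, and
\begin{equation}\label{e:conv}
a_n=G_1^n*F_1^n-G_2^n*F_2^n,\qquad b_n=G_2^n*F_1^n-G_1^n*F_2^n,
\end{equation}
with $G_1^n(x)=\frac12e^{ik_n|x|}$, $G_2^n(x)=\frac{x}{2|x|}e^{ik_n|x|}$ and $F_1^n,F_2^n$ as in \eqref{e:F}. In the sense of distributions,
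\begin{equation}\label{e:helm}
a_n''+k_n^2a_n=ik_nF_1^n-(F_2^n)',\qquad b_n''+k_n^2b_n=(F_1^n)'-ik_nF_2^n .
\end{equation}
If the extension of $\fb$ lies in $\tH^1(\Omega)$, then $\ub\in\tH^3_\loc(\Omega)$ and
\begin{equation}\label{e:est}
\Vert\ub\Vert_{\tH^3(\Omega_r)}\le C\big(\Vert\fb\Vert_{\tH^1(\Omega)}+\Vert\bb^+\Vert_{\tH^{3/2}(\R)}+\Vert\bb^-\Vert_{\tH^{3/2}(\R)}\big),
\end{equation}
where $C$ depends only on $h$, $\omega$, $r$ and the Lam\'e coefficients.
\end{theorem}

\begin{proof}
After a dilation, $h=1$. The equations and the radiation condition both split according to parity, so we fix one parity. We write $\ell(x)=(\fb(x,\cdot),\bb^+(x),\bb^-(x))$, $\Vert\ell\Vert_2^2=\int_\R\Vert\ell(x)\Vert^2\dd x$, and $\hat\ell(k)=\int_\R e^{-ikx}\ell(x)\,\dd x$.

\smallskip
\textit{Step 1.} We show that every solution $\ub\in\tH^2_\loc(\Omega)$ with $\Vert\ell\Vert_2<\infty$, outgoing or not, satisfies
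\begin{equation}\label{e:any}
\ub=\sum_mc_m[\ub]\,\Ub_m,\qquad\text{with absolute convergence in }\tL^2(\Omega_L)\text{ for all }L.
\end{equation}
Multiply $\ub$ by a smooth cut-off function of $x$ equal to $1$ on $[-L,L]$. This does not change $\ub$ or $c_m$ for $|x|<L$. The new source terms involve only $\ub$ and $\nabla\ub$ in the interior, and the trace of $\ub$ on the boundary, so $\Vert\ell\Vert_2$ remains finite. We may therefore assume that $\ub$ has bounded support.

For real $k$, the transform $\hat\ub(k)$ solves the sectional problem with data $\hat\ell(k)$, and \eqref{e:ode} becomes $i(k-k_m)\hat c_m(k)=S_m(\hat\ell(k))$. Thus \eqref{e:ML} states that $\hat\ub(k)=\sum_m\hat c_m(k)\Ub_m$ for almost every $k$. Each $c_m$ belongs to $\tL^2(\R)$. Outside a finite set of indices, $|k-k_m|\ge|k_m|/2$ for all real $k$, so \eqref{e:sum} and Plancherel's theorem give
\[
\Vert c_m\Ub_m\Vert_{\tL^2(\Omega)}\le\frac{C\Vert\ell\Vert_2}{|k_m|(\ln|k_m|)^{3/2}} .
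\]
The series converges absolutely in $\tL^2(\Omega)$, and its sum has the same Fourier transform as $\ub$. This proves \eqref{e:any}.

\smallskip
\textit{Step 2.} We prove uniqueness and the formulas. For a solution $\ub$, set
\[
a_n=c_n-c_{-n}=\frac{\langle\Xb,\Yb_n\rangle}{J_n},\qquad b_n=c_n+c_{-n}=\frac{\langle\Yb,\Xb_n\rangle}{J_n}.
\]
By \eqref{e:mirror}, grouping the terms $n$ and $-n$ in \eqref{e:any} gives \eqref{e:series}. Also $S_{\pm n}=(F_1^n\mp F_2^n)/2$, so \eqref{e:ode} reads
\[
a_n'=ik_nb_n-F_2^n,\qquad b_n'=ik_na_n+F_1^n,
\]
which implies \eqref{e:helm}. For $x>r$, we get $a_n'-ik_na_n=-(b_n'-ik_nb_n)=2ik_nc_{-n}$. There $c_{-n}$ is a multiple of $e^{-ik_nx}$, which does not tend to $0$ at $+\infty$, and $k_n\ne0$. Arguing in the same way for $x<-r$, we see that $\ub$ is outgoing if and only if
\begin{equation}\label{e:out}
c_n=0\ \text{ on }(-\infty,-r)\qquad\text{and}\qquad c_{-n}=0\ \text{ on }(r,+\infty)\qquad\text{for all }n>0 .
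\end{equation}
Under these conditions, the only solution of \eqref{e:ode} is
\[
c_n=(G_1^n+G_2^n)*S_n,\qquad c_{-n}=-(G_1^n-G_2^n)*S_{-n}.
\]
This gives \eqref{e:conv}. An outgoing solution is thus determined by its sources.

\smallskip
\textit{Step 3.} We prove existence. Choose $\eps>0$ such that the line $\Imag k=-\eps$ contains no wavenumber. At both ends of this line, $E(k)\to1$ and $|\kappa|\sim|k|$. By \eqref{e:bound}, and by continuity on the remaining segment, the quantity $\Vert\cR(k)\ell_0\Vert_{\tH^1}+|k|\,\Vert\cR(k)\ell_0\Vert_{\tL^2}$ is at most $C\Vert\ell_0\Vert$ on the whole line, for all sectional data $\ell_0$. Define $\ub^\eps$ by requiring that the Fourier transform of $e^{-\eps x}\ub^\eps$ be
\[
\xi\longmapsto\cR(\xi-i\eps)\,\hat\ell(\xi-i\eps).
\]
By Plancherel's theorem, $\ub^\eps$ is a weak solution of \eqref{e:P}, and
\begin{equation}\label{e:weight}
\Vert e^{-\eps x}\ub^\eps\Vert_{\tH^1(\Omega)}\le C\Vert e^{-\eps x}\ell\Vert_2\le Ce^{\eps r}\Vert\ell\Vert_2 .
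\end{equation}
By \eqref{e:reg} with $j=0$, it belongs to $\tH^2_\loc(\Omega)$.

Its coefficients are exponentials for $|x|>r$, and $e^{-\eps x}c_m[\ub^\eps]\in\tL^2(\R)$ by \eqref{e:weight}. Hence $c_n[\ub^\eps]=0$ for $x<-r$. For $x>r$ we have $c_{-n}[\ub^\eps]=d_ne^{-ik_nx}$, where $d_n=0$ unless $\Imag k_n<\eps$. By Proposition~\ref{p:exp}, this leaves finitely many indices. According to the last part of Proposition~\ref{p:rec}, the solution
\[
\ub=\ub^\eps-\sum_{n:\ \Imag k_n<\eps}d_n\,e^{-ik_nx}\,\Ub_{-n}
\]
satisfies \eqref{e:out}, so it is outgoing.

Finally, computing the $\tL^2(r,r+1)$ norm of $c_{-n}[\ub^\eps]$ shows that $|d_n|\le C\Vert\ub^\eps\Vert_{\tH^1(\Omega_{r+1})}$ for these indices. With \eqref{e:weight}, we obtain $\Vert\ub\Vert_{\tH^1(\Omega_{r+1})}\le C\Vert\ell\Vert_2$. When $\fb\in\tH^1(\Omega)$, estimate \eqref{e:reg} with $j=1$ gives $\ub\in\tH^3_\loc(\Omega)$ and \eqref{e:est}.
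\end{proof}

\begin{rem}
Theorem~\ref{t:main} makes two points of the statement in \cite{bns} explicit. First, the formula printed there for $F_i^n$ uses $u_n$ for both values of $i$. For $i=2$ it must be read with $v_n$, as in \eqref{e:F}. Second, the condition $\fb\in\tH^1(\Omega)$ is implicit there, since this norm appears in the estimate. It is necessary for $\tH^3_\loc$ regularity, because $\fb=-\nabla\cdot\sib(\ub)-\omega^2\ub$.
\end{rem}

\begin{rem}
Apart from the $\tH^3$ regularity, the proof only uses that $\fb$ and $\partial_z\fb$ are square integrable and that $\bb^\pm\in\tH^{1/2}(\R)$, all with bounded support. Existence, uniqueness and the decomposition \eqref{e:series} therefore hold for these rougher sources as well.
\end{rem}

\end{document}
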